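\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\df}{\stackrel{def}{=}}

\begin{document}

\title{Color oscillations and proper time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast oscillations of the color masses in the flat massive Dirac equation
produce the Dirac evolution of a curved metric if and only if the proper time
of that metric never exceeds the Minkowski proper time. Electromagnetic fields
acting on an anomalous magnetic moment suffice, and one sequence of fields
serves all masses.
\end{abstract}

=============

Take the fermion equation (1) of Quznetsov \cite{Q1}, with $\mathrm{c}=1$, no
axial field, and lepton masses $M_0=m$, $M_4=0$. It can be written as
\begin{equation}
\Bigl(\sum_{\mu=0}^4\Gamma_\mu(\partial_\mu+\ii\Theta_\mu)+C\Bigr)\varphi=0 .
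\label{flat}
\end{equation}

Here, in terms of the Pauli matrices and the pentad of \cite{Q1}:
\[
\Gamma_0=1,\qquad \Gamma_k=-\beta^{[k]}=-\sigma_3\otimes\sigma_k\quad(k=1,2,3),
\]
\[
\Gamma_4=-\gamma^{[0]}=-\sigma_1\otimes1,\qquad
\Gamma_5=\beta^{[4]}=-\sigma_2\otimes1;
\]

$\Gamma_1,\dots,\Gamma_5$ are Hermitian, anticommute, have square $1$, and
have product $1$;

$X=(t,x)=(x_0,x_1,x_2,x_3)$ is an event, $\partial_4=0$ and $\Theta_4=m$;

$\Theta_0,\dots,\Theta_3$ are real gauge potentials;

$C$ is a \emph{color field}, that is, a combination of the six matrices
$\Gamma_k\Gamma_4$, $\Gamma_k\Gamma_5$ whose coefficients are real functions
of $X$. Up to signs, these are the red, green and blue mass numbers of
\cite{Q1}.

All fields are smooth. The indices $\mu,\nu$ run over $0,\dots,4$; $i,j$ over
$1,\dots,4$; $\rho,\sigma,\tau$ over $0,\dots,3$; and $k$ over $1,2,3$. An
index repeated above and below is summed.

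The word ``color'' follows \cite{Q1} and does not refer to chromodynamics. The
matrices $\gamma^\rho\df\Gamma_4\Gamma_\rho$ are Dirac matrices, and the color
fields are exactly the matrices
\[
C(F)\df\tfrac12F_{\rho\sigma}\gamma^0\gamma^\rho\gamma^\sigma
\]
with a real two-form $F$. Hence for $F=dV$ and $\Theta_\rho=0$, equation
(\ref{flat}) is the Dirac--Pauli equation of a neutral particle with a
magnetic moment in the electromagnetic potential $V$.

It is asserted in \cite{Q1}, and again in \cite{Q2}, that local turnings of
the color masses curve space-time. A single such turning leaves the metric
flat, as is shown below. But limits of fast turnings do give curvature, and we
shall find all the metrics that they give. Each of the statements (A)--(D),
and then the Theorem, stands at the end of its proof.

Let $\eta$ be the Minkowski form $\mathrm{diag}(-1,1,\dots,1)$, in four or
five dimensions. On $t\ge0$, $x\in\R^3$, consider a metric
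\begin{equation}
g=-N^2dt^2+h(dx-b\,dt,\;dx-b\,dt)
\label{g}
\end{equation}
with $N>0$, a positive definite matrix $h$, and bounded $b$ and $Nh^{-1/2}$.
No symmetry or smallness is assumed. We first put the Dirac equation of $g$ in
a form that can be compared with (\ref{flat}).

Let $J$ be complex conjugation followed by $\Gamma_2\Gamma_5$. It is
antiunitary and commutes with $\Gamma_0,\dots,\Gamma_5$. These six matrices
and the ten products $\Gamma_a\Gamma_{a'}$, $1\le a<a'\le5$, form a complex
basis of all $4\times4$ matrices. Hence the real algebra of matrices that
commute with $J$ is $\mathcal{A}=\mathfrak{h}\oplus\mathfrak{g}$, where
\[
\mathfrak{h}\df\mathrm{span}_\R\{\Gamma_0,\dots,\Gamma_5\},\qquad
\mathfrak{g}\df\mathrm{span}_\R\{\Gamma_a\Gamma_{a'}\}
\]
are its Hermitian and anti-Hermitian parts. For
$\alpha=\sum\alpha_a\Gamma_a\in\mathfrak{h}$ put
$\bar\alpha\df\alpha-2\alpha_0$. Then
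\begin{equation}
\alpha\bar\alpha'+\alpha'\bar\alpha=2\langle\alpha,\alpha'\rangle,\qquad
\langle\alpha,\alpha'\rangle\df-\alpha_0\alpha_0'+\sum_{a=1}^5\alpha_a\alpha_a' .
\label{cl}
\end{equation}

For fields $A^\mu$ with values in $\mathfrak{h}$ and $B$ with values in
$\mathfrak{g}$, let
\[
P[A,B]\df A^\mu(\partial_\mu+\ii\Theta_\mu)+\tfrac12(\partial_\mu A^\mu)+B .
\]
Equation (\ref{flat}) is $P[\Gamma,C]\varphi=0$. Every such operator used
below is symmetric hyperbolic with bounded speeds. So smooth compactly
supported data have a unique smooth solution, with compact support on bounded
time intervals \cite{Fr}. Because
\begin{equation}
\partial_\mu(\psi^\dagger A^\mu\psi)=2\,\mathrm{Re}\,\psi^\dagger P[A,B]\psi ,
\label{cur}
\end{equation}
a bound $K^{-1}\le A^0\le K$ gives, in the norm of $L^2(\R^3)$,
\begin{equation}
\|\psi(t)\|\le K\|\psi(t_0)\|+K\int_{t_0}^t\|P[A,B]\psi\|\,dt' .
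\label{en}
\end{equation}
The constant involves neither $B$ nor the derivatives of $A$. If $A^0=1$, the
evolution is unitary.

Let $\mathfrak{h}_0\df\mathrm{span}_\R\{\Gamma_0,\dots,\Gamma_4\}$. Call $A$ a
\emph{frame} if at each event $A^0,\dots,A^4$ is a positively oriented basis
of $\mathfrak{h}_0$ and the matrix $A^0$ is positive definite. The \emph{form}
of the frame is
\[
G^{\mu\nu}\df\langle A^\mu,A^\nu\rangle .
\]
It is Lorentzian, that is, of signature $(-++++)$, and $G^{00}<0$. Conversely,
completing the square in a Lorentzian form with $G^{00}<0$ gives
\begin{equation}
G(\xi,\xi)=|G^{00}|\bigl(-(\xi_0+b\cdot\xi')^2+|E\xi'|^2\bigr),\qquad
\xi'=(\xi_1,\dots,\xi_4),
\label{sq}
\end{equation}
with unique $b\in\R^4$ and symmetric $E>0$, both smooth in $G$. Call
\begin{equation}
A^0=1,\qquad A^i=b^i+\sum_jE_{ij}\Gamma_j
\label{nf}
\end{equation}
the \emph{normal frame} of $G$. Its form is $G/|G^{00}|$.

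For the metric (\ref{g}) take the tetrad
$e_0=N^{-1}(\partial_t+b\cdot\nabla)$, $e_k=(h^{-1/2}\nabla)_k$. The covariant
Dirac equation is
\[
\sum_\rho\Gamma_\rho\bigl(\nabla_{e_\rho}+\ii\Theta(e_\rho)\bigr)\Psi
+\ii m\Gamma_4\Psi=0 .
\]
For $\psi=(\det h)^{1/4}\Psi$ it becomes
$A^\mu(\partial_\mu+\ii\Theta_\mu)\psi+R\psi=0$, where $A=A_g$ is the frame
(\ref{nf}) with
\[
b^4=0,\qquad E=\mathrm{diag}(Nh^{-1/2},N).
\]
The matrix $R$ does not depend on $\Theta$. It lies in $\mathcal{A}$, because
the spin connection is a real combination of the $\gamma^\rho\gamma^\sigma$.
Conservation of the Dirac current says that
$\partial_\mu(\psi^\dagger A^\mu\psi)=0$ for all solutions, so the Hermitian
part of $R$ is $\frac12\partial_\mu A^\mu$. Therefore the Dirac equation of
$g$ is
\begin{equation}
P[A_g,B_g]\psi=0
\label{curved}
\end{equation}
with a $\mathfrak{g}$-valued field $B_g$. Its form is
$G=N^2\mathrm{diag}(g^{-1},1)$.

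Say that color fields $C_n$ \emph{produce $g$ at $\Theta$} if, for every
$\psi_0\in L^2$, the solutions $\varphi_n$ of (\ref{flat}) with $C=C_n$ and
$\psi$ of (\ref{curved}), all equal to $\psi_0$ at $t=0$, satisfy
\begin{equation}
\|\varphi_n(t)-\psi(t)\|\to0\qquad\text{for every rational }t\ge0 .
\label{conv}
\end{equation}
``At mass $m$'' means at $\Theta=(0,0,0,0,m)$.

By (\ref{cur}), for $f\in C_c^\infty(\R^3)$ the functions
$t\mapsto\int f|\varphi_n|^2dx$ have the common Lipschitz constant
$\|\psi_0\|^2\sup|\nabla f|$. Hence (\ref{conv}) implies
\begin{equation}
\int f|\varphi_n(t)|^2dx\to\int f|\psi(t)|^2dx
\qquad\text{for all }t\ge0,\ f\in C_c(\R^3).
\label{dens}
\end{equation}
One cannot demand (\ref{conv}) itself at all times. In that case $\psi$ would
obey both continuity equations, so
$\sum_k\partial_k(\psi^\dagger(A_g^k-\Gamma_k)\psi)=0$ for all data. This
forces $A_g^k=\Gamma_k$ and $g=N^2\eta$. Sampling at selected times is also
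used for quantum walks \cite{DBD}.

Now let a \emph{turning} be a field $U(X)$ of invertible matrices in
$\mathcal{A}$. The product rule gives
\begin{equation}
\begin{gathered}
U^\dagger P[A,B]\,U=P[U^\dagger AU,B'],\\
B'=U^\dagger BU+\tfrac12\bigl(U^\dagger A^\mu\partial_\mu U
-(\partial_\mu U^\dagger)A^\mu U\bigr).
\end{gathered}
\label{turn}
\end{equation}
The map $B\mapsto B'$ is a bijection of $\mathfrak{g}$-valued fields.

The six turnings of \cite{Q1}, such as $U_{2,3}=\exp(\alpha\Gamma_2\Gamma_3)$
and $U_{0,1}=\exp(\upsilon\Gamma_1)$, are spinor rotations and boosts. They
preserve $\langle\cdot,\cdot\rangle$. Therefore the frame $U^\dagger\Gamma U$
has the flat form $\eta$, however the angles depend on $X$. An \emph{average}
of turned frames, on the other hand, can have a different form. This is the
source of curvature in what follows.

Fix a slab $[t_0,t_1]\times\R^3$. Until (C) is proved, compact sets of events
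are understood to lie in its interior. If $A^0=1$ on both boundary slices,
then $P[A,B]$ has, for each $\Theta$, a unitary transition operator from $t_0$
to $t_1$.

Call $P[A,B]$ \emph{reachable} if, on any finite set of pairs
$(\Theta,\psi_0)$, its transition operators can be approximated arbitrarily
well by those of $P[\Gamma,C(dV)]$ with one compactly supported real one-form
$V$. If the transition operators of reachable operators converge to those of
$P[A,B]$ for each $\Theta$ and each $\psi_0\in C_c^\infty$, then $P[A,B]$ is
reachable.

Call a frame $A$ \emph{good} if $A=\Gamma$ outside a compact set and $P[A,B]$
is reachable for every compactly supported $\mathfrak{g}$-valued $B$. If $A$
is good and a turning $U$ equals $1$ outside a compact set, then by
(\ref{turn}) $P[U^\dagger AU,B]$ is also reachable for every such $B$.

We begin with the flat frame. We use the method of generating Lie brackets by
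fast oscillations, known from control theory \cite{KJ,Liu}. The space
$\mathfrak{g}$ is spanned by the matrices $\Gamma_\rho\gamma^\sigma$ and
$\Gamma_\rho\gamma^\sigma\gamma^\tau$ with distinct $\rho,\sigma,\tau$. Up to
signs, the former are the six color matrices, and the latter are
$\Gamma_1\Gamma_2$, $\Gamma_1\Gamma_3$, $\Gamma_2\Gamma_3$, $\Gamma_4\Gamma_5$.

Suppose that $B_0$ has compact support and that $P'=P[\Gamma,B_0+C(dV)]$ is
reachable for every compactly supported $V$. This holds for $B_0=0$. We show
that it then holds for $B_0+B_1$, where
\[
B_1=p\,\Gamma_\rho\gamma^\sigma\gamma^\tau\quad(\text{case }d=2)
\qquad\text{or}\qquad
B_1=p\,\Gamma_\rho\gamma^\sigma(\gamma^\tau)^2\quad(\text{case }d=3).
\]
Here $p$ is any real function with compact support, and $(\gamma^\tau)^2=\pm1$.

Let $\chi$ be a cutoff equal to $1$ on the support of $p$. The matrices
$Y_1=p\gamma^\sigma$ and $Y_2=\chi\gamma^\tau$ anticommute and have scalar
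squares. Put
\[
Y\df f_1(\theta)Y_1+f_2(\theta)Y_2,\qquad
V_\delta\df\delta\bigl(pf_1(\theta)\,dx_\sigma+\chi f_2(\theta)\,dx_\tau\bigr),
\qquad\theta=x_\rho/\delta^d,
\]
with $2\pi$-periodic $f_1,f_2$. Let a dot denote $\partial_\theta$, and let
$\mean$ denote the average over $\theta$ at fixed $X$. Then
\[
C(dV_\delta)=\delta^{1-d}\,\Gamma_\rho\dot Y+O(\delta).
\]
Put $u_0=1$ and $u_1=-Y$.

For $d=2$ take $f_1=\cos\theta$, $f_2=\sin\theta$. Then
$\mean(\dot Yu_1)=Y_1Y_2$.

For $d=3$ take $f_1=\sin2\theta$, $f_2=\cos\theta$ and
\[
u_2=\tfrac12Y^2+\bigl(\tfrac32\sin\theta+\tfrac16\sin3\theta\bigr)Y_1Y_2 .
\]
Then $\dot u_2=-\dot Yu_1$ and
$\mean(\dot Yu_2)=\frac14Y_1Y_2^2+\frac34Y_1Y_2^2=Y_1Y_2^2$.

In both cases $\mean(\dot Yu_{d-1})=\Gamma_\rho B_1$. Hence
$u_d\df\int_0^\theta(\Gamma_\rho B_1-\dot Yu_{d-1})\,d\theta'$ is periodic.
All of $u_1,\dots,u_d$ have compact support in $X$. If $(P'+B_1)\psi=0$ with
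data in $C_c^\infty$, then
\begin{align*}
\bigl(P'+C(dV_\delta)\bigr)\sum_{l=0}^d\delta^lu_l\psi
&=\sum_{l=1}^d\delta^{l-d}\Gamma_\rho(\dot u_l+\dot Yu_{l-1})\psi
-B_1\psi+O(\delta)\\
&=O(\delta),
\end{align*}
uniformly and with a fixed compact support. By (\ref{en}), the transition
operators of $P'+C(dV_\delta)$ converge to those of $P'+B_1$. Each
$P'+C(dV_\delta)$ is reachable by hypothesis, so $P'+B_1$ is reachable. Any
compactly supported $B$ is a sum of ten terms of the type $B_1$. Therefore:

\medskip\noindent\textbf{(A)} \emph{The flat frame $\Gamma$ is good.}\medskip

Now let $A$ be a good frame with form $G$. Let $\ell\in\R^5$ be a constant
vector and $a$ a real function with compact support. Suppose that
$G_s=G-sa^2\ell\otimes\ell$ is Lorentzian for $0\le s\le1$. We construct a
good frame with form $G_1$.

The covectors $\xi$ with
\begin{equation}
\xi_4=0,\qquad\xi_\mu\ell^\mu=0
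\label{xi}
\end{equation}
form a space of dimension at least three. A Lorentzian form cannot vanish on
such a space. So at each event one of them has $G(\xi,\xi)\ne0$, and
$G_s(\xi,\xi)$ does not depend on $s$. The numbers $G_s^{-1}(\ell,\ell)$ are
bounded, uniformly in $X$ and $s$. Use a partition of unity
$\sum\chi_l^2=1$ to split $a^2$ into finitely many squares, divide each of
them into many equal squares, and subtract these one at a time. Thus we may
assume that one constant $\xi$ satisfies (\ref{xi}) and has $G(\xi,\xi)\ne0$
on the support of $a$, and that $\sup|a|$ is as small as we please, with a
fixed bound on $q\df G^{-1}(\ell,\ell)$.

Define $L(X)\in\mathfrak{h}_0$ by $\langle L,A^\mu\rangle=\ell^\mu$. Then
$\langle L,L\rangle=q$. Put $W=\frac12\Gamma_5L$. Because
$\Gamma_5\alpha=-\bar\alpha\Gamma_5$ for $\alpha\in\mathfrak{h}_0$, formula
(\ref{cl}) gives
\[
W^\dagger\alpha+\alpha W=-\langle L,\alpha\rangle\Gamma_5,\qquad
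W^\dagger\Gamma_5+\Gamma_5W=L .
\]
Hence, for $U=\exp(\vartheta W)$, integration in $\vartheta$ gives
\begin{equation}
U^\dagger A^\mu U=A^\mu-\ell^\mu\left(
\frac{\sin(\vartheta\sqrt q)}{\sqrt q}\,\Gamma_5
+\frac{1-\cos(\vartheta\sqrt q)}{q}\,L\right).
\label{rot}
\end{equation}
Both coefficients are entire functions of $q$, so $q$ may vanish or change
sign.

Take $\vartheta=r(X)\sin\theta$. The first coefficient has mean zero. The
second has mean $\kappa=r^2\omega(qr^2)$, where $\omega$ is entire and
$\omega(0)=\frac14$. For small $a$ and bounded $q$, the implicit function
theorem solves
\[
r\sqrt{\omega(qr^2)}=a\bigl(1+\sqrt{1-qa^2}\bigr)^{-1/2}
\]
by a smooth $r=r(a,q)$ with $r(0,q)=0$. For this $r$,
\[
1-q\kappa=\sqrt{1-qa^2}>0,\qquad2\kappa-q\kappa^2=a^2 .
\]
The mean of (\ref{rot}) is $\widetilde A^\mu=A^\mu-\kappa\ell^\mu L$, and
\[
\langle\widetilde A^\mu,\widetilde A^\nu\rangle
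=G^{\mu\nu}-(2\kappa-q\kappa^2)\ell^\mu\ell^\nu
=G^{\mu\nu}-a^2\ell^\mu\ell^\nu .
\]
The change from $A$ to $\widetilde A$ has determinant $1-q\kappa>0$, and
$\widetilde A^0$ is a mean of positive definite matrices. Hence $\widetilde A$
is a frame with form $G_1$.

It remains to prove that the evolution also averages. Write (\ref{rot}) as
$\widetilde A^\mu+\ell^\mu Z(X,\theta)$, where $\mean Z=0$ and $Z=0$ wherever
$a=0$. Let $A_\varepsilon$ be its value at $\theta=\xi\cdot X/\varepsilon$.
For a compactly supported $B$, the operator $P[A_\varepsilon,B]$ is reachable,
because $A_\varepsilon$ comes from a good frame by a turning.

Let $P[\widetilde A,B]\psi=0$ with data in $C_c^\infty$. By (\ref{xi}),
$\partial_\mu A_\varepsilon^\mu$ has no term of order $1/\varepsilon$. Hence
$P[A_\varepsilon,B]\psi=f(X,\xi\cdot X/\varepsilon)$, where
\[
f=Z\ell^\mu(\partial_\mu+\ii\Theta_\mu)\psi
+\tfrac12\ell^\mu(\partial_\mu Z)\psi,\qquad\mean f=0,
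\]
and $\partial_\mu Z$ is taken at fixed $\theta$. The matrix
$\xi_\mu A_\varepsilon^\mu=\xi_\mu A^\mu$ does not oscillate. By (\ref{cl}) it
is invertible on the support of $a$, since $G(\xi,\xi)\neq0$ there. So
\[
w\df-(\xi_\mu A^\mu)^{-1}\int_0^\theta f\,d\theta'
\]
is smooth, periodic in $\theta$ and compactly supported in $X$, and
\[
P[A_\varepsilon,B](\psi+\varepsilon w)
=f+\xi_\mu A^\mu\dot w+O(\varepsilon)=O(\varepsilon).
\]
The matrix $A_\varepsilon^0$ and its inverse are bounded independently of
$\varepsilon$. By (\ref{en}), the transition operators converge to those of
$P[\widetilde A,B]$. Therefore:

\medskip\noindent\textbf{(B)} \emph{Let $G$ be the form of a good frame,
$\ell$ a constant vector, and $a$ a real function with compact support. If
$G-sa^2\ell\otimes\ell$ is Lorentzian for $0\le s\le1$, then
$G-a^2\ell\otimes\ell$ is the form of a good frame.}\medskip

The prototype of this step is known in graphene. There a potential that is
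periodic in one direction lowers the transverse Dirac velocity if it is
electric, and both velocities if it is magnetic \cite{Sn,PTL}. Slowly
modulated superlattices are treated in \cite{SFB}. Statement (B) allows an
already curved background and a vector $\ell$ of any causal type. So it can be
iterated, in the way that Nash adds rank-one tensors to a metric \cite{Nash}.

Let $A$ be a frame of the type (\ref{nf}) on the slab, with form $G$, and let
$B$ be any $\mathfrak{g}$-valued field. Supports are no longer restricted.
Suppose that
\begin{equation}
\xi_iA^i\le|\xi'|\qquad\text{for all }\xi'\in\R^4\text{ and all }X .
\label{speed}
\end{equation}
The eigenvalues of $\xi_iA^i$ are $b\cdot\xi'\pm|E\xi'|$. So (\ref{speed})
means $|b\cdot\xi'|+|E\xi'|\le|\xi'|$. We show that $P[A,B]$ is reachable.
Replacing the $A^i$ by $(1-\delta)A^i$ changes a solution with data in
$C_c^\infty$ by $O(\delta)$, according to (\ref{en}). Hence we may assume that
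the inequality is strict for $\xi'\ne0$.

Then (\ref{sq}) shows that $G(\xi,\xi)<0$ whenever $\eta(\xi,\xi)=0$ and
$\xi\ne0$. Finsler's lemma \cite{Fi} states that if a real quadratic form
$Q_1$ is positive on the nonzero null vectors of another one, $Q_2$, then
$Q_1+\lambda Q_2$ is positive definite for some real $\lambda$. Hence at each
event $\lambda\eta-G>0$ for some $\lambda$. Because $G$ is positive on a
four-dimensional subspace, $\lambda>0$. The condition is open in $X$ and
convex in $\lambda$, so a partition of unity gives a smooth $\lambda(X)$. Thus
\[
H\df\eta-G/\lambda>0 .
\]
For a compactly supported $\chi$ with $0\le\chi\le1$, put
$G_\chi\df\eta-\chi^2H$.

We now use Nash's decomposition. For a basis $v_0,\dots,v_4$ of $\R^5$, the
fifteen tensors $(v_\mu+v_\nu)\otimes(v_\mu+v_\nu)$, $\mu\le\nu$, form a basis
of the symmetric tensors, and their sum is positive definite. A linear change
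of the $v_\mu$ makes this sum equal to $H(X_0)$ at any given event $X_0$. Near
$X_0$ the coefficients of $H$ in this basis are then smooth and positive. A
partition of unity by squares gives a finite sum
\[
\chi^2H=\sum_la_l^2\,\ell_l\otimes\ell_l
\]
with constant $\ell_l$ and smooth compactly supported $a_l$.

Subtract these terms from $\eta$ one at a time. Every form met on the way lies
between $G/\lambda$ and $\eta$, so it is Lorentzian by the monotonicity of
eigenvalues. By (A) and (B), $G_\chi$ is the form of a good frame $A'$.

Let $A_\chi$ be the normal frame of $G_\chi$. The frames $A'$ and
$|G_\chi^{00}|^{1/2}A_\chi$ have the same form. So they differ by a smooth
field of proper orthochronous Lorentz transformations of $\mathfrak{h}_0$,
equal to the identity outside a compact box. The exponentials of real
multiples of $\Gamma_i$ and $\Gamma_i\Gamma_j$ ($i\ne j$) generate the double
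cover of this Lorentz group, acting by $\alpha\mapsto U^\dagger\alpha U$. The
slab is simply connected, so the field lifts to a turning $U$. The complement
of the box is connected, so we can take $U=1$ there. The turning
$|G_\chi^{00}|^{-1/4}U$ takes $A'$ to $A_\chi$. Hence $P[A_\chi,\chi B]$ is
reachable.

To remove the cutoff, fix finitely many solutions $\psi$ of $P[A,B]\psi=0$
with data in $C_c^\infty$, each with its own $\Theta$. Take
$\chi=\chi_1(t)\chi_2(x)$, with $\chi_2=1$ near their supports. Then
$P[A_\chi,\chi B]\psi$ vanishes at the times when $\chi_1=1$. At other times
it is bounded independently of $\chi_1$: since $A_\chi^0=1$, no derivative of
$\chi_1$ occurs in it. Let the measure of the set $\{\chi_1\ne1\}$ tend to
zero and apply (\ref{en}). Therefore:

\medskip\noindent\textbf{(C)} \emph{If a frame of the type (\ref{nf})
satisfies (\ref{speed}), then $P[A,B]$ is reachable on every slab, for every
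$\mathfrak{g}$-valued $B$.}\medskip

Let $A$ and $B$ be such fields on all of $t\ge0$. Enumerate the pairs
$(\Theta,\psi_0)$ in which $m$ is rational, the $\Theta_\rho$ are polynomials
with rational coefficients, and $\psi_0$ lies in a fixed countable
$L^2$-dense subset of $C_c^\infty$. Cut $[0,n]$ into intervals of length
$1/n!$. On each interval, (C) gives a potential that carries the first $n$
exact solutions from its left end to its right end with error less than
$1/(n^2n!)$. Let $V_n$ be the sum of these potentials. By unitarity the total
error at each division point is at most $1/n$. Every rational $t\ge0$ is a
division point for large $n$. So (\ref{conv}) holds for the enumerated pairs.

By (\ref{en}), a change of $\Theta$ changes $\varphi_n(t)$ and $\psi(t)$ by at
most a constant times $t\|\psi_0\|$ times the supremum of that change on the
compact domain of influence. The constant does not depend on $n$. Hence
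(\ref{conv}) holds with $C_n=C(dV_n)$ for every $\Theta$ and, by density, for
every $\psi_0\in L^2$.

Now we prove the converse. Let color fields $C_n$ produce $g$ at one mass
$m\ne0$. The antiunitary $J$ carries the solutions of (\ref{flat}) and
(\ref{curved}) with mass $m$ to those with mass $-m$. So the same fields
produce $g$ at mass $-m$.

As in Kaluza--Klein theory, regard the mass as a momentum along a circle, here
of length $\Lambda=2\pi/|m|$ and with coordinate $y$. From solutions with
masses $\pm m$ form
\[
\Phi_n=e^{\ii my}\varphi_n^++e^{-\ii my}\varphi_n^-,\qquad
\Phi=e^{\ii my}\psi^++e^{-\ii my}\psi^- .
\]
They satisfy (\ref{flat}) and (\ref{curved}) with $\Theta=0$ and
$\partial_4=\partial_y$. For a real test function $f(x,y)$, formula
(\ref{cur}) gives
\[
\frac d{dt}\int f|\Phi_n|^2
=\int\sum_i\partial_if\,\Phi_n^\dagger\Gamma_i\Phi_n
\le\int|\nabla f|\,|\Phi_n|^2 .
\]
The densities $|\Phi_n|^2$ converge weakly to $|\Phi|^2$ at every time, by the
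proof of (\ref{dens}). Integrate the inequality over a time interval, let
$n\to\infty$, and shrink the interval to a point $t_*$. Using (\ref{cur}) for
$\Phi$, we get at time $t_*$
\[
\int\partial_if\,\Phi^\dagger A_g^i\Phi\,dx\,dy
\le\int|\nabla f|\,|\Phi|^2dx\,dy .
\]

The values $\psi^\pm(t_*)\in C_c^\infty$ can be prescribed freely. Take both
equal to $\frac12\zeta(x)z$, with a unit spinor $z$. Then
$\Phi=\zeta(x)\cos(my)\,z$. Take $f=\sum_k\xi_kx_k+f_0(y)$ for $x$ near a
point $x_*$, and let $|\zeta|^2$ tend to the point mass at $x_*$. With $A_g$
evaluated at $(t_*,x_*)$, this gives
\[
\int_0^\Lambda\cos^2(my)\Bigl[z^\dagger\bigl(\xi_kA_g^k+f_0'A_g^4\bigr)z
-\bigl(\xi_1^2+\xi_2^2+\xi_3^2+f_0'^2\bigr)^{1/2}\Bigr]dy\le0 .
\]
Here $f_0'$ may be any smooth periodic function with mean zero. Choose
$f_0'=\xi_4(1-\Lambda\beta_\varepsilon)$, where $\beta_\varepsilon$ is a
smooth probability density on the circle, supported within $\varepsilon$ of a
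zero of $\cos my$. The bracket is a Lipschitz function of $f_0'$, so the term
with $\beta_\varepsilon$ changes the integral by $O(\varepsilon^2)$. In the
limit, $z^\dagger\xi_iA_g^iz\le|\xi'|$.

For $m=0$ the same argument, without the variable $y$, gives this inequality
for $\xi_4=0$. Therefore:

\medskip\noindent\textbf{(D)} \emph{If $g$ is produced at one nonzero mass,
then $A_g$ satisfies (\ref{speed}). If $g$ is produced at mass zero, then
$A_g$ satisfies (\ref{speed}) for $\xi_4=0$.}\medskip

It remains to express (\ref{speed}) through $g$. The function
$b\cdot\xi'+|E\xi'|$ is the support function of the ellipsoid
$\{b+Eu:|u|\le1\}\subset\R^4$. So (\ref{speed}) says that this ellipsoid lies
in the unit ball. For $A_g$ this means
\[
|b+Nh^{-1/2}u|^2+N^2(1-|u|^2)\le1\qquad\text{for }u\in\R^3,\ |u|\le1 .
\]
The vectors $v=(1,\,b+Nh^{-1/2}u)$ with $|u|\le1$ are, up to factors, all the
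causal vectors of $g$, and $-g(v,v)=N^2(1-|u|^2)$. Hence (\ref{speed}) is
equivalent to
\begin{equation}
-g(v,v)\le-\eta(v,v)\qquad\text{whenever }g(v,v)\le0 .
\label{clock}
\end{equation}
That is, along every causal curve of $g$, the proper time of $g$ is at most
the Minkowski proper time.

Similarly, (\ref{speed}) for $\xi_4=0$ says that every causal vector of $g$ is
causal for $\eta$. If this holds, the frame
$(1,(1-\delta)A_g^k,\delta\Gamma_4)$ satisfies (\ref{speed}) in full. At $m=0$
its last matrix does not enter the equation. So (C), the limit $\delta\to0$
and the construction of $V_n$ apply at $m=0$. Therefore:

\medskip\noindent\textbf{Theorem.} {\itshape For a metric (\ref{g}) the
following are equivalent:
\begin{enumerate}
\item Some sequence of color fields produces $g$ at some mass $m\ne0$.
\item The proper time inequality (\ref{clock}) holds at every event.
\item There is one sequence of smooth compactly supported electromagnetic
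potentials $V_n$ such that the fields $C(dV_n)$ produce $g$ for all masses $m$
and all gauge potentials $\Theta_0,\dots,\Theta_3$.
\end{enumerate}
At mass zero, color fields can produce $g$ if and only if every causal vector
of $g$ is causal for $\eta$. Fields $C(dV_n)$ again suffice.}\medskip

The implication from 1 to 3 is an equivalence principle. A metric that can be
produced for one massive particle can be produced for all masses and charges
at once, by fields that depend on neither.

The closest general construction known to us is that of Arrighi and Facchini
\cite{AF}. They obtain the curved Dirac equation in $3+1$ dimensions as the
continuum limit of a lattice quantum walk, with an encoding and with coins
chosen for the given metric and mass. In the continuum, Sab\'{\i}n \cite{Sa}
maps the curved equation to the flat one for zero mass in $1+1$ dimensions.
Valenzuela and Raya \cite{VR} rewrite it on flat space in up to $3+1$
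dimensions, keeping the tetrad in the derivative terms as a variable velocity.
In the Theorem the derivative terms and the mass term stay those of Minkowski
space, only $V$ is varied, and the condition on $g$ is both necessary and
sufficient. We know of no earlier characterization of this kind.

Condition (\ref{clock}) holds whenever $g-\eta$ is positive semidefinite.
Hence every metric $g=\eta+f\,\varpi\otimes\varpi$ with $f\ge0$ and an
$\eta$-null one-form $\varpi$ is produced. The Schwarzschild and Kerr metrics
of positive mass have this Kerr--Schild form for $r>0$. After $f$ is cut off
near $r=0$, they are produced on any region $r\ge r_0>0$, including the
ergoregion and the horizons.

The Newtonian metric
\[
g=-(1+2\phi)\,dt^2+(1-2\phi)\,dx^2,\qquad\sup|\phi|<\tfrac12,
\]
has $g-\eta=-2\phi(dt^2+dx^2)$. Taking $v=\partial_t$ in (\ref{clock}), we see
that it is produced at a nonzero mass if and only if $\phi\le0$.

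Condition (\ref{clock}) refers to the inertial coordinates of (\ref{flat}).
The substitution $t=\varepsilon t'$ multiplies $N$ and $b$ by $\varepsilon$.
Hence every metric (\ref{g}) with bounded $N$ is isometric to a produced one.
In particular, color oscillations do not impose Einstein's equations. The
fields $V_n$ are prescribed external fields, and the Theorem gives no bound on
their amplitudes or frequencies.

Finally, we obtain the geodesic motion, with which \cite{Q1} ends, from the
flat equation itself. Let $g$ satisfy (\ref{clock}), let $\Theta_\rho=0$, and
let $x=x(t)$, $0\le t\le T$, be a timelike geodesic of $g$. Put
$\varrho=|x-x(t)|$. The Gaussian beam construction \cite{Ra} gives a smooth
complex phase $S$, quadratic in $x-x(t)$, such that
\[
g^{\rho\sigma}\partial_\rho S\,\partial_\sigma S+1=O(\varrho^3),\qquad
\mathrm{Im}\,S\ge c_0\varrho^2,\quad c_0>0 .
\]
On the geodesic, $S$ and $dS$ are real and $g^{\rho\sigma}\partial_\sigma S$
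is tangent to it.

Extend (\ref{cl}) complex bilinearly. Put $Q=A_g^\rho\partial_\rho S+A_g^4$
and $\bar D=\bar A_g^\rho\partial_\rho$, and let $D$ be $P[A_g,B_g]$ at
$\Theta=0$. Then $Q\bar Q=\langle Q,Q\rangle=O(\varrho^3)$. For a spinor field
$z$ and
\[
\psi_m\df e^{\ii mS}\Bigl(\bar Q+\frac1{\ii m}\bar D\Bigr)z
\]
we have
\[
P[A_g,B_g]\psi_m=e^{\ii mS}\Bigl(\ii m\langle Q,Q\rangle
+(Q\bar D+D\bar Q)+\frac1{\ii m}D\bar D\Bigr)z .
\]
By (\ref{cl}), the derivative part of $Q\bar D+D\bar Q$ is the scalar operator
$2N^2g^{\rho\sigma}\partial_\sigma S\,\partial_\rho$. So on the geodesic,
$(Q\bar D+D\bar Q)z=0$ is a linear ordinary differential equation. Because
$\bar Q\ne0$, we can solve it with $\bar Qz\ne0$ at $t=0$. Extend $z$
smoothly, with support near the geodesic.

Since $\|\varrho^le^{\ii mS}\|=O(m^{-3/4-l/2})$, the right side has norm
$O(m^{-5/4})$, while $\|\psi_m(0)\|$ has the exact order $m^{-3/4}$. By
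(\ref{en}), the exact solution of (\ref{curved}) with data
$\psi_m(0)/\|\psi_m(0)\|$ stays within $O(m^{-1/2})$ of
$\psi_m/\|\psi_m(0)\|$. It has norm one, so its density tends to the point
mass at $x(t)$ as $m\to\infty$.

Let $\varphi_{n,m}$ solve the flat equation (\ref{flat}) with these data and
with the fields $C(dV_n)$ of the Theorem. These fields depend neither on $m$
nor on the geodesic. Therefore, by (\ref{dens}), the wave packets of the flat
equation follow the geodesics of $g$:
\[
\lim_{m\to\infty}\,\lim_{n\to\infty}\int f(x)\,|\varphi_{n,m}(t,x)|^2dx
=f(x(t)),\qquad f\in C_c(\R^3),\quad0\le t\le T .
\]

=============

\end{document}
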